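\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcQ}{\mathcal{Q}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\Kn}{K_{\mathrm{num}}}
\newcommand{\Dsg}{D^{\mathrm{gr}}_{\mathrm{sg}}}
\newcommand{\Dqc}{D_{\mathrm{qc}}}
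\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\disc}{disc}

\title{Perverse schobers and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every K3 surface of Picard rank one and degree $2d$, we construct a Calabi--Yau perverse schober on the compactified K\"ahler moduli space which categorifies the intersection complex of the Mukai lattice. This answers a question of Koseki--Ouchi in Picard rank one. In general the schober is twisted by a shift. We determine all twists that occur for minimal schobers, and show that an untwisted one exists exactly when $d\in\{1,2,3,4,5,7,13\}$. In higher Picard rank, we construct schobers along curves in the K\"ahler moduli space.
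\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and Results}
Kapranov--Schechtman \cite{KS} proposed \emph{perverse schobers} as categorical analogues of perverse sheaves. On a Riemann surface, a schober is a local system of categories outside finitely many points, together with a spherical functor presenting the monodromy at each of these points. For a Calabi--Yau hypersurface, Koseki--Ouchi \cite{KO} constructed a schober on $\bP^1$ which categorifies the intersection complex of the mirror local system. For a quartic surface, their $\bP^1$ compactifies a quotient of the space of stability conditions, and they asked for a generalization to arbitrary K3 surfaces \cite[\S1.4 (2)]{KO}.

Let $X$ be a K3 surface of Picard rank one and degree $2d$. Its compactified K\"ahler moduli space is the Fricke modular curve $X_0^+(d)$. This curve can have arbitrarily large genus and arbitrarily many special points. For $d\geq5$ the special points are cusps, \emph{conifold points} (orthogonal to a spherical class), and further elliptic points of order $2$ or $3$, which we call \emph{Gepner points}. On their complement, the algebraic Mukai lattice defines a $\bQ$-local system $\bL$.

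Two issues arise. First, the natural local system with fiber $D^b(X)$ lives on a $\bC^*$-bundle over the curve. To descend it we choose a section of this bundle, and we call the resulting schobers \emph{K\"ahler schobers}. The section may need a zero or a pole at an auxiliary point, around which the monodromy is a shift $[-2k]$. We then say that the schober is \emph{twisted of degree $k$}. Degree zero gives a schober in the usual sense.

Second, every autoequivalence is a spherical twist \cite{Seg}, so we must say which spherical functors are wanted. We call a spherical functor \emph{minimal} if its source is smooth, proper, and generated by the image of the adjoint. This imitates the fact that an intersection complex has no subobject or quotient supported at a point. The functors used in \cite{KO} for hypersurfaces are minimal.

\begin{thm}\label{thm:A}
For every $d\geq1$, there is a minimal $2$-Calabi--Yau K\"ahler schober on $X_0^+(d)$, possibly twisted, whose decategorification is $\IC(\bL)$. For $d\geq5$, the sources of its spherical functors are:
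\begin{enumerate}
\item at a cusp, $D^b(C)$ for a smooth curve $C$ on a twisted Fourier--Mukai partner of $X$;
\item at a conifold point, $D^b(\pt)$;
\item at a Gepner point of order $2$, the equivariant category of an involution of $D^b(X)$;
\item at a Gepner point of order $3$, the Kuznetsov component of a cubic threefold or fivefold.
\end{enumerate}
\end{thm}

Minimality determines the first two functors and restricts the degree. Let $g_0$ and $c_0$ be the genus and the number of cusps of the modular curve $X_0(d)$, and put
\[
m(d):=g_0-1+\frac{c_0}{2}.
\]

\begin{thm}\label{thm:B}
Let $d\geq5$, and let $e$ be the number of Gepner points.
\begin{enumerate}
\item A minimal K\"ahler schober on $X_0^+(d)$ is singular only at the special points. At the cusps and the conifold points its spherical functors are those of Theorem \ref{thm:A}, up to the choice of $C$ in its linear system.
\item The degrees of minimal K\"ahler schobers on $X_0^+(d)$ are exactly the integers $k$ with $m(d)\leq k\leq m(d)+e$.
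\end{enumerate}
\end{thm}

So the direct analogue of the quartic case holds in only seven degrees:

\begin{cor}\label{cor:C}
An untwisted minimal K\"ahler schober on $X_0^+(d)$ exists if and only if
\[
d\in\{1,2,3,4,5,7,13\}.
\]
In these cases it can be chosen $2$-Calabi--Yau, with decategorification $\IC(\bL)$.
\end{cor}

For Picard rank $\rho\geq2$, the K\"ahler moduli space $M$ has dimension $\rho$. We do not construct a schober on all of $M$, but only along curves which carry its whole monodromy. Let $\overline M$ be the Baily--Borel compactification, and let $M^\circ\subset M$ be the complement of the orbifold locus.

\begin{thm}\label{thm:D}
Let $X$ be a projective K3 surface with $\rho\geq2$, and let $\Sigma\subset\overline M$ be a general complete intersection curve.
\begin{enumerate}
\item Suppose that $\NS(X)$ is not $2$-elementary, that $\rho\neq11$, and that $|\disc\NS(X)|>16$ if $\rho=2$. Then $\Sigma$ carries a twisted minimal $2$-Calabi--Yau K\"ahler schober whose decategorification is the direct sum of $\IC(\bL)$ and skyscraper sheaves.
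\item For every $X$, some finite cover $\Sigma'\to\Sigma$ carries a twisted minimal $2$-Calabi--Yau K\"ahler schober with decategorification $\IC(\bL)$. The fundamental group of the part of $\Sigma'$ over $M^\circ$ surjects onto $\pi_1(M^\circ)$.
\end{enumerate}
\end{thm}

\subsection{Idea of proof}
We compute the local monodromies from Bridgeland's description of the stability manifold. At a Gepner point of order $3$, we identify $D^b(X)$ with the graded matrix factorizations of a cubic fourfold. At a Gepner point of order $2$ we use no geometric model. A trace argument shows that the involution lifts to a categorical action. Topological K-theory then shows that the equivariant category has no unwanted numerical classes.

Theorem \ref{thm:B} rests on Lemma \ref{lem:key}. It says that if certain $\Ext$ groups of an object vanish, then the object lifts along the spherical functor, and that such a lift contradicts minimality. This fixes the shift in each local monodromy, up to two choices at a Gepner point. The degree is then computed from the divisor of a quadratic differential.

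\subsection{Related works}
For $\rho=1$, Bayer--Bridgeland \cite{BB} determined the group of autoequivalences, using also \cite{Kaw}. Fan--Lai \cite{FL} classified its subgroups that are finite modulo shifts, and related the elements of order $3$ to cubic fourfolds. Cusps were related to twisted Fourier--Mukai partners in \cite{Ma,Har}. The list of local monodromies in Section \ref{sec:moduli} is therefore essentially known. We derive it again because we need the precise shifts.

Equivariant categories of anti-symplectic involutions, and their relation to Gushel--Mukai varieties, were studied by Bayer--Perry \cite{BP}. Monadic spherical functors were studied by Christ \cite{Chr}. Lemma \ref{lem:key} was suggested by the view of a spherical functor as a noncommutative divisor with a normal coordinate \cite{Sei,Seg}. Schobers on K\"ahler moduli spaces of GIT quotients appear in \cite{Don1,Don2,SVdB}.

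\subsection{Open questions}
\begin{enumerate}
\item Can the schobers of Theorem \ref{thm:D} be extended across the strata of higher codimension in $\overline M$?
\item For $d$ outside the list in Corollary \ref{cor:C}, is there an untwisted, non-minimal schober with smooth and proper sources which categorifies $\IC(\bL)$?
\item Are the categories in Theorem \ref{thm:A} the Fukaya--Seidel categories of the degenerations of the mirror family? We do not address the mirror question \cite[\S1.4 (1)]{KO}.
\end{enumerate}

\subsection{Plan of the paper}
Section \ref{sec:schober} defines minimal and twisted schobers. Section \ref{sec:moduli} computes the local monodromies and the degree. Section \ref{sec:gepner} constructs the spherical functors at the Gepner points. We prove Theorem \ref{thm:A} in Section \ref{sec:construct}, Theorem \ref{thm:B} and Corollary \ref{cor:C} in Section \ref{sec:rigid}, and Theorem \ref{thm:D} in Section \ref{sec:higher}.

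\begin{NaC}
We work over $\bC$, and $X$ is a projective K3 surface.
\begin{itemize}
\item Categories are idempotent complete pre-triangulated dg categories. Morphisms of functors are morphisms of bimodules or Fourier--Mukai kernels.
\item $\Kn(\mcA)$ is the numerical Grothendieck group of $\mcA$ tensored with $\bQ$.
\item $\tH$ is the integral Mukai lattice of $X$, and $N\subset\tH$ is its algebraic part. A \emph{root} is a class $\delta\in N$ with $\delta^2=-2$. We write $s_v$ for the reflection in a vector $v$.
\end{itemize}
\end{NaC}

\section{Minimal and twisted perverse schobers}\label{sec:schober}

\subsection{Minimal spherical functors}
Let $\mcA$ be smooth and proper, and let $S\colon\mcA\to D^b(X)$ be a functor with adjoints $S^L$ and $S^R$. Its twist $T$ and cotwist $F$ are defined by the triangles
\[
SS^R\to\id\to T,\qquad F\to\id\to S^RS.
\]
The functor $S$ is \emph{spherical} if $T$ and $F$ are equivalences. In that case, by \cite{AL}, we have $S^R\cong S^LT[-1]$ and $SF\cong TS[-2]$, and there is a triangle
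\begin{equation}\label{eq:s}
T^{-1}\xrightarrow{\ s\ }\id\to SS^L.
\end{equation}
All these functors extend to the unbounded derived categories $D(\mcA)$ and $\Dqc(X)$.

\begin{defin}
A spherical functor $S$ with smooth and proper source $\mcA$ is \emph{minimal} if the image of $S^L$ split-generates $\mcA$. Equivalently, $S$ is conservative on $D(\mcA)$. Following \cite{KSS}, it is \emph{$2$-Calabi--Yau} if $F[3]$ is the Serre functor of $\mcA$.
\end{defin}

\begin{ex}\label{ex:basic}
The following functors are minimal, $2$-Calabi--Yau, and injective on $\Kn$.
\begin{enumerate}
\item For a spherical object $E$, the functor $S_E\colon D^b(\pt)\to D^b(X)$ with $S_E(\bC)=E$. Its twist is $\ST_E$ and its cotwist is $[-3]$.
\item For a smooth connected curve $i\colon C\hookrightarrow Y$ on a twisted K3 surface $(Y,\alpha)$, the functor
\[
i_*\colon D^b(C)\simeq D^b(C,\alpha|_C)\to D^b(Y,\alpha).
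\]
Its twist is $\otimes\mcO_Y(C)$ and its cotwist is $\otimes\omega_C[-2]$.
\end{enumerate}
\end{ex}

\subsection{Twisted schobers}
Let $\Sigma$ be a Riemann surface and $B\subset\Sigma$ a finite set with $\Sigma\setminus B$ non-compact. A perverse schober on $(\Sigma,B)$ is specified by the following data \cite[\S3]{KO}, \cite[Proposition 4.10]{Don2}:
\begin{itemize}
\item a local system of categories on $\Sigma\setminus B$;
\item for each $b\in B$, a spherical functor $S_b$ and a sign $\epsilon_b$ such that the counterclockwise monodromy around $b$ is $T_b^{\epsilon_b}$.
\end{itemize}
Since $\pi_1(\Sigma\setminus B)$ is free, any homomorphism from it to the group of autoequivalences defines such a local system.

We call a schober minimal if every $S_b$ is minimal. It is $2$-Calabi--Yau if every $S_b$ is, and the monodromy acts trivially on $H^{2,0}(X)$. The latter condition means that the monodromy preserves the Serre duality pairings \cite[Appendix]{BB}.

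\begin{defin}
Let $\Sigma$ be compact. A \emph{twisted schober of degree $k$} on $(\Sigma,B)$ is a schober on $(\Sigma\setminus\{q\},B)$, for some $q\notin B$, whose monodromy around $q$ is $[-2k]$.
\end{defin}

\subsection{Decategorification}
Even shifts act trivially on $\Kn$. Hence applying $\Kn$ to a twisted schober gives a perverse sheaf on all of $\Sigma$, its \emph{decategorification}. Near $b$ it is given by the map $S_b$ and by $S_b^R$ or $S_b^L$, according as $\epsilon_b=1$ or $-1$.

\begin{lem}\label{lem:IC}
If $S_b$ is injective on $\Kn$, then the decategorification is the intersection complex near $b$.
\end{lem}
\begin{proof}
The Euler forms are non-degenerate, so both adjoints of $S_b$ are surjective on $\Kn$. Hence the space of vanishing cycles is the quotient of the generic fiber by the monodromy invariants. This describes the intersection complex \cite[Proposition 3.2]{Don1}.
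\end{proof}

\section{The K\"ahler moduli space}\label{sec:moduli}

\subsection{Stability conditions and framings}
Let $\mcQ$ be the component of
\[
\{\Omega\in N_\bC:(\Omega,\Omega)=0,\ (\Omega,\overline\Omega)>0\}
\]
containing $\exp(i\omega)$ for ample $\omega$, and put $\bD:=\mcQ/\bC^*$. The divisors $\delta^\perp\subset\bD$, for roots $\delta$, are called \emph{mirrors}. Let $\Gamma$ be the group of isometries of $\tH$ that are trivial on $N^\perp$ and preserve $\bD$. Put $M:=\Gamma\backslash\bD$, and let $M^\circ$ be the image of the points whose stabilizer acts on $N$ by scalars. We regard $\Gamma$ as a subgroup of $O(N)$. It contains $-1$ exactly when $\NS(X)$ is $2$-elementary.

Let $\Stab^\dagger(X)$ be Bridgeland's component of the space of stability conditions. Let $G$ be the group of autoequivalences that preserve it and act trivially on $N^\perp$. We use the following results.
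\begin{enumerate}
\item[(B1)] The map $G\to\Gamma$ is surjective \cite[Proposition 7.9]{Har}. The stability conditions in $\Stab^\dagger(X)$ with central charge in $\mcQ$ form a Galois covering of the complement of the mirrors in $\mcQ$, with group $\ker(G\to\Gamma)$ \cite[Theorem 1.1]{Bri}.
\item[(B2)] A stability condition with central charge $\Omega=\exp(\beta+i\omega)$ in which all $\mcO_x$ are stable of phase $1$ exists if and only if $\omega$ is ample and $(\Omega,\delta)\notin\bR_{\leq0}$ for all roots $\delta$ of positive rank. The second condition holds if $\omega^2>2$. This stability condition $\sigma_\Omega$ is unique and depends continuously on $\Omega$ \cite[\S\S6, 10, 11]{Bri}. The same holds on twisted K3 surfaces \cite[\S3.1]{HMS}.
\item[(B3)] Consider a general limit of the $\sigma_\Omega$ at which $(\Omega,\delta)$ reaches $\bR_{<0}$ from the upper half plane. There is a spherical bundle $E$ of class $\delta$ such that the stable factors of each $\mcO_x$ at this limit are $E$ and $\ST_E(\mcO_x)$ \cite[Theorem 12.1]{Bri}.
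\end{enumerate}

By (B1), the part of $\Gamma\backslash\mcQ$ over $M^\circ$ is the base of a principal $G$-bundle. A loop has monodromy $g$ if its lift runs from $\sigma$ to $g\sigma$.

\begin{defin}
A \emph{framing} of a map $U\to M^\circ$ is a continuous lift $U\to\Gamma\backslash\mcQ$. A \emph{K\"ahler schober} is a possibly twisted schober whose local system is given by the monodromy $\pi_1(U)\to G$ of a framing. We write $\bL$ for the induced local system with fiber $N_\bQ$.
\end{defin}

Rotating the central charge by $2\pi$ increases all phases by $2$, which is the action of $[-2]$. So multiplying a framing by a function of winding number $j$ along a loop multiplies the monodromy by $[-2j]$. Framings given near the points of $B$ always extend to $\Sigma\setminus(B\cup\{q\})$, because the fibers of $\Gamma\backslash\mcQ\to M$ are connected.

\subsection{Monodromy around mirrors and cusps}

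\begin{prop}\label{prop:mirror}
Consider a small counterclockwise loop in $M$ around a general point $[\Omega_0]$ of a mirror $\delta^\perp$. Frame it by a path in $\mcQ$ which stays close to $\Omega_0$. Then its monodromy is conjugate to $\ST_E$ for a spherical bundle $E$.
\end{prop}
\begin{proof}
After applying an element of $\Gamma$, we may assume that $\delta$ has positive rank. Normalize $\Omega_0=\exp(\beta+i\omega)$. A class whose pairing with $\exp(\beta+i\omega)$ is real along the whole mirror lies in the span of $\delta$ and $v(\mcO_x)$. The pair $(r,c_1)$ of a root is primitive, so $\pm\delta$ are the only roots in this span. We may therefore choose $\Omega_0$ so that no other root has real central charge. After applying the Weyl group of $\NS(X)$, we may also assume that $\omega$ is ample.

Take a general $\Omega_+=\exp(\beta_++i\omega_+)$ close to $\Omega_0$ with $(\Omega_+,\delta)<0$, and put $\Omega_-:=s_\delta\Omega_+$. Then $(\Omega_-,\delta)>0$, and $\Omega_-$ is a positive multiple of an exponential. The loop is the image of a path from $\Omega_-$ to $\Omega_+$ along which $(\Omega,\delta)$ lies in the upper half plane. By (B2) it lifts, up to positive scalars, to a path of the $\sigma_\Omega$ from $\sigma_-$ to a limit $\sigma_+$. By (B3), all $\mcO_x$ are stable of phase $1$ in $\ST_E^{-1}\sigma_+$, whose central charge is $\Omega_-$. The uniqueness in (B2) gives $\sigma_+=\ST_E\sigma_-$.
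\end{proof}

\begin{prop}\label{prop:cusp}
Let $v\in N$ be primitive and isotropic. Let $h\in\Gamma$ fix $v$ and act trivially on $v^\perp/v$. Let $\Omega\in\mcQ$ be general with $(\Omega,v)=-1$ and $(\Omega,\overline\Omega)>4$. Then there is an equivalence $D^b(X)\simeq D^b(Y,\alpha)$ with a twisted K3 surface under which:
\begin{enumerate}
\item $\Omega=\exp(\beta+i\omega)$ with $\omega$ ample, and $h=\exp(L)$ for a line bundle $L$ on $Y$;
\item the path $\exp(tL)\Omega$, $0\leq t\leq1$, has monodromy $\otimes L$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $\sigma\in\Stab^\dagger(X)$ over $\Omega$. The moduli space $Y$ of $\sigma$-stable objects of class $v$ and phase $1$ is a K3 surface, and its twisted universal family gives an equivalence \cite[\S7]{BM}. On $(Y,\alpha)$ we have $\sigma=\sigma_\Omega$, so $\omega$ is ample, and $\omega^2>2$.

An isometry of $\tH$ which fixes the point class and is trivial on $v^\perp/v=H^2(Y,\bZ)$ has the form $\exp(L)$ with $L\in H^2(Y,\bZ)$. Since $h$ fixes the period, $L$ is algebraic. By (B2), the path lifts to $\sigma_{\exp(tL)\Omega}$, whose endpoint is $\sigma\otimes L$.
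\end{proof}

\subsection{The Fricke curve}

\begin{lem}\label{lem:disc}
Let $h\in\Gamma$, and let $K\subset N$ be the orthogonal complement of $\tH^h$. If $K$ is non-degenerate, then $\disc K$ divides $\det(1-h|_K)$.
\end{lem}
\begin{proof}
Since $\tH$ is unimodular, each $x\in K^*$ is the projection of some $y\in\tH$. Then $(1-h)x=(1-h)y\in K$. Hence $(1-h)K^*\subset K\subset K^*$.
\end{proof}

In the rest of this section, $\NS(X)=\bZ H$ with $H^2=2d$. The map $z\mapsto\exp(zH)$ identifies the upper half plane with $\bD$. The group $\Gamma$ acts as the Fricke group, generated by $\Gamma_0(d)$ and $z\mapsto-1/dz$, so that $\overline M=X_0^+(d)$. For $d\geq2$ the action is faithful, and $\Gamma_0(d)$ corresponds to the elements of determinant $1$ \cite[Theorem 7.1]{Dol}.

\begin{prop}\label{prop:types}
Let $d\geq5$, and let $h$ generate the stabilizer of a cusp or of an elliptic point. With $K$ as in Lemma \ref{lem:disc}, one of the following holds:
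\begin{enumerate}
\item $h$ is unipotent (a cusp);
\item $h=s_\delta$ for a root $\delta$ (a conifold point);
\item $h$ has order $2$ and $K\cong A_1^{\oplus2}$, or $h$ has order $3$ and $K\cong A_2$, with $K$ positive definite (a Gepner point).
\end{enumerate}
A Gepner point lies on no mirror.
\end{prop}
\begin{proof}
The eigenvalues of $h$ on $N$ have absolute value $1$. If $1$ is not among them, then $K=N$, and Lemma \ref{lem:disc} gives $2d\leq8$. So $1$ is an eigenvalue. In particular a parabolic $h$ is unipotent.

An elliptic $h$ rotates a positive plane and acts by $\pm1$ on the orthogonal line. If the sign is $-1$, the rotation is trivial, and Lemma \ref{lem:disc} shows that $K$ is spanned by a root. If the sign is $+1$, then $K$ is an even positive definite lattice of rank $2$. Its discriminant divides $|1-\zeta|^2\leq4$, where $\zeta$ is an eigenvalue of the rotation. This gives (3). In that case the stabilizer contains no reflection.
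\end{proof}

Let $d\geq5$, and let $b\in X_0^+(d)$ be a special point with local coordinate $w$. Write $p_b\in\{2,3,\infty\}$ for the order of its stabilizer. We choose a local section $\Omega_0$ of $\mcQ\to\bD$ as follows.
\begin{itemize}
\item At a cusp, $w=e^{2\pi iz}$, and $\Omega_0$ is normalized by $(\Omega_0,v)=-1$.
\item At an elliptic point, $w=z^{p_b}$ for a coordinate $z$ on $\bD$. We take $\Omega_0$ holomorphic at $z=0$ and an eigenvector for the stabilizer.
\end{itemize}
Any framing near $b$ is homotopic to $w^{-r_b}\Omega_0$ for a unique rational number $r_b$, which we call its \emph{weight}.

\begin{prop}\label{prop:weights}
Let $d\geq5$. The possible weights and their monodromies are as follows.
\begin{enumerate}
\item At a cusp, $r_b\in\bZ$, and the monodromy is $\otimes L[2r_b]$ on some $D^b(Y,\alpha)$, with $L$ ample.
\item At a conifold point, $r_b\in\bZ$, and the monodromy is conjugate to $\ST_E[2r_b]$ for a spherical bundle $E$.
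\item At a Gepner point, $r_b\in1/p_b+\bZ$. Let $\sigma_0$ lie over $\Omega_0(0)$ and have slicing $\mcP$. The monodromy is conjugate to the unique $g\in G$ which preserves the $\bC$-orbit of $\sigma_0$ and satisfies $g\mcP(\phi)=\mcP(\phi+2r_b)$.
\end{enumerate}
Moreover, a framing on the complement of $q$ and the special points has monodromy $[-2k]$ around $q$, where
\begin{equation}\label{eq:degree}
k=m(d)+\sum_{b\text{ not Gepner}}r_b+\sum_{b\text{ Gepner}}\Bigl(r_b+1-\frac1{p_b}\Bigr).
\end{equation}
\end{prop}
\begin{proof}
Parts (1) and (2) follow from Propositions \ref{prop:cusp} and \ref{prop:mirror}. In (1), the loop is counterclockwise, so $L$ is a positive multiple of $\omega$.

For (3), let $h$ act by $z\mapsto e^{2\pi i/p_b}z$. The tangent space of $\bD$ at $[\Omega]$ is $\Hom(\bC\Omega,\Omega^\perp/\bC\Omega)$. At the fixed point, $h$ is trivial on $\Omega^\perp/\bC\Omega$, so it acts on $\Omega_0(0)$ by $e^{-2\pi i/p_b}$. Thus $w^{-r}\Omega_0$ is invariant exactly when $r\in1/p_b+\bZ$. Along the loop, the factor $w^{-r}$ lowers all phases by $2r$. Shrinking the loop, we see that $g\sigma_0$ is $\sigma_0$ with phases lowered by $2r$, as claimed. Uniqueness holds because, by (B1), the stabilizer of $\sigma_0$ in $G$ is trivial.

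For \eqref{eq:degree}, associate to a holomorphic local section $\Omega(z)$ the quadratic differential $(\Omega',\Omega')\,dz^2$. It is nowhere zero. It is multiplied by $f^2$ when $\Omega$ is multiplied by $f$, since $(\Omega,\Omega)=(\Omega,\Omega')=0$. So a framing defines a continuous nowhere zero quadratic differential. Its winding number relative to $dw^2$ is $2k$ at $q$, and $-2(r_b+1-1/p_b)$ at $b$. The winding numbers add up to $4g_+-4$, where $g_+$ is the genus of $X_0^+(d)$. Therefore
\[
k=2g_+-2+\sum_b\Bigl(r_b+1-\frac1{p_b}\Bigr).
\]
Let $c$ and $\nu$ be the numbers of cusps and conifold points. By Proposition \ref{prop:types}, the double cover $X_0(d)\to X_0^+(d)$ is branched exactly at the conifold points. Hence $c_0=2c$ and $2g_0-2=2(2g_+-2)+\nu$. This gives $2g_+-2+c+\nu/2=m(d)$, and \eqref{eq:degree} follows.
\end{proof}

\section{Spherical functors at Gepner points}\label{sec:gepner}

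\subsection{Involutions}
In this subsection $X$ has arbitrary Picard rank. Let $\iota$ be an autoequivalence of $D^b(X)$ with $\iota^2\cong\id$ which acts by $-1$ on $H^{2,0}(X)$.

\begin{lem}\label{lem:action}
If the trace of $\iota$ on $\tH$ is non-zero, then $\iota$ lifts to an action of $\bZ/2$ on the dg category $D^b(X)$.
\end{lem}
\begin{proof}
By \cite[\S3]{BP}, the only obstruction is a class $\zeta\in H^3(\bZ/2,\bC^*)=\{\pm1\}$. If $\theta\colon\iota^2\to\id$ is an isomorphism, then $\zeta$ is the ratio of the isomorphisms $\theta\iota,\iota\theta\colon\iota^3\to\iota$.

Let $V:=\HH_*(D^b(X),\iota)$ be the Hochschild homology with coefficients in $\iota$. A pair consisting of a functor $\Phi$ and an isomorphism $\Phi\iota\cong\iota\Phi$ acts on $V$, and isomorphic pairs act equally. The pair $(\iota,\id)$ acts as the identity. Indeed, after representing $\iota$ by a strict automorphism, it acts on the twisted cyclic bar complex by the full rotation $t^{n+1}$, and $1-t^{n+1}=bB+Bb$ \cite{GJ}.

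The square of this pair is isomorphic, through $\theta$, to $(\id,\zeta)$, which acts by $\zeta$. By the Lefschetz formula \cite{Lun}, the Euler characteristic of $V$ is the trace of $\iota$ on $\tH$. So $V\neq0$, and $\zeta=1$.
\end{proof}

Suppose that the action exists, and let $\mcE$ be the equivariant category. It is smooth and proper \cite[\S3]{BP}. Let $S\colon\mcE\to D^b(X)$ be the forgetful functor, and let $\sgn$ denote tensoring by the sign character.

\begin{prop}\label{prop:inv}
The functor $S$ is spherical, minimal and $2$-Calabi--Yau, with twist $\iota[1]$. For either sign $\epsilon$, its decategorification is the direct sum of the intersection complex and a skyscraper sheaf. The skyscraper sheaf vanishes if $\tH^\iota=(1+\iota)\tH$.
\end{prop}
\begin{proof}
Both adjoints of $S$ are the induction functor $I$, and
\[
SI\cong\id\oplus\,\iota,\qquad IS\cong\id\oplus\sgn.
\]
So the twist is $\iota[1]$, the cotwist is $\sgn[-1]$, and every object of $\mcE$ is a summand of an induced one. Morphisms in $\mcE$ are the invariant morphisms in $D^b(X)$. The involution changes the sign of the Serre duality pairing, so the Serre functor of $\mcE$ is $\sgn[2]$ (see \cite[\S\S5, 6]{BO}). This proves the first assertion.

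Let $\Kn(\mcE)=K^+\oplus K^-$ be the eigenspace decomposition for $\sgn$. The map $S$ is injective on $K^+$ and zero on $K^-$, and the image of $I$ is $K^+$. This gives the direct sum, with skyscraper $K^-$.

Now assume $\tH^\iota=(1+\iota)\tH$. For $A,B\in\mcE$, put
\[
t:=\chi(A,B)-\chi(A,\sgn B).
\]
This is the trace of the involution on $\Ext^*(SA,SB)$. We must show that $t=0$.

Topological K-theory of dg categories \cite{Bla} sends $D^b(X)$ to a $KU$-module with a $\bZ/2$-action. Its even homotopy groups are $\tH$, and its odd ones vanish. We obtain a bundle of spectra over $\bR\bP^{2n+1}\subset B\bZ/2$. Let $W$ be the group of homotopy classes of its sections. For even $j$ with $0<j\leq2n$, we have
\[
H^j(\bR\bP^{2n+1},\tH)=\tH^\iota/(1+\iota)\tH=0.
\]
By the Atiyah--Hirzebruch spectral sequence, restriction to a point is an injection $W\to\tH$. The equivariant objects $B$ and $\sgn B$ define elements of $W$ with the same restriction, so these elements are equal.

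The equivariant functor $\RHom(SA,-)$ induces a map $W\to KU^0(\bR\bP^{2n+1})$. It sends the class of $B$ to the flat bundle associated with the representation $\Ext^*(SA,SB)$. Hence $t(1-\eta)=0$, where $\eta$ is the line bundle of the sign character. The element $1-\eta$ has order $2^n$ \cite[\S2.7]{Ati}. Since $n$ is arbitrary, $t=0$.
\end{proof}

\begin{cor}\label{cor:two}
Let $\rho=1$ and $d\geq5$. At a Gepner point of order $2$, the monodromies of weights $1/2$ and $-1/2$ are the twist and the inverse twist of a minimal $2$-Calabi--Yau functor which is injective on $\Kn$.
\end{cor}
\begin{proof}
Let $g$ be the monodromy of weight $1/2$, and put $\iota:=g[-1]$. Then $\iota$ fixes $\sigma_0$, and $\iota^2$ acts trivially on $\tH$. So $\iota^2\cong\id$ by (B1). The involution $\iota$ acts by $1$ on $K\cong A_1^{\oplus2}$ and by $-1$ on $K^\perp$. Its trace is $-20$, so Lemma \ref{lem:action} applies. The map $1+\iota$ is twice the projection to $K_\bQ$, hence $(1+\iota)\tH=2K^*=K$. Now apply Proposition \ref{prop:inv}, noting that $g^{-1}=g[-2]$.
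\end{proof}

\subsection{Orlov equivalences}
Let $R$ be a connected graded Gorenstein ring of Krull dimension $n$ with an isolated singularity and $\omega_R\cong R(a)$. Let $\Dsg(R)$ be its graded singularity category, and let $\tau$ be the degree shift. The Serre functor of $\Dsg(R)$ is $\tau^a[n-1]$, and the modules $\bC(i)$ split-generate it \cite{KMV}.

\begin{lem}\label{lem:hyper}
Let $x\in R_1$ be a non-zero-divisor such that $R/x$ also has an isolated singularity. Then
\[
j_*\colon\Dsg(R/x)\to\Dsg(R)
\]
is spherical with twist $\tau$ and cotwist $\tau[-2]$. Its left adjoint $j^*$ is spherical with twist $\tau^{-1}[2]$ and cotwist $\tau^{-1}$. The image of each of these functors split-generates its target.
\end{lem}
\begin{proof}
The first two assertions follow from $j^!\cong\tau j^*[-1]$ and the triangles
\[
\tau^{-1}\xrightarrow{\,x\,}\id\to j_*j^*,\qquad\tau^{-1}[1]\to j^*j_*\to\id,
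\]
as in \cite[\S5]{KO}. We have $j_*\bC=\bC$. Also $j^*\bC\cong\bC\oplus\bC(-1)[1]$, because the graded group $\Ext^2_{R/x}(\bC,\bC(-1))$ vanishes in degree zero. This proves the last assertion.
\end{proof}

\begin{prop}\label{prop:three}
Let $\rho=1$ and $d\geq5$. At a Gepner point of order $3$, the monodromy of weight $1/3$ is the twist of a functor from the Kuznetsov component of a smooth cubic threefold. The monodromy of weight $-2/3$ is the inverse twist of a functor from the Kuznetsov component of a smooth cubic fivefold. Both functors are minimal, $2$-Calabi--Yau, and injective on $\Kn$.
\end{prop}
\begin{proof}
We first find a cubic fourfold, as in \cite{FL}. The only primitive algebraic sublattice of rank $3$ containing $K\cong A_2$ is $N$, and $|\disc N|=2d\neq2,6$. By the description of the image of the period map \cite{Laz,Loo}, together with \cite[\S2]{AT}, there are a smooth cubic fourfold $Z$ and a Hodge isometry $\tH(\Ku(Z))\cong\tH$ taking the distinguished $A_2$ to $K$.

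The category $\Ku(Z)$ is the derived category of a K3 surface by \cite[Corollary 29.7]{BLMNPS}. After composing with a reflection of $A_2$ if necessary, the isometry preserves orientations. By the derived Torelli theorem \cite[Chapter 10]{Huy1}, it is induced by an equivalence $\Ku(Z)\simeq D^b(X)$.

By \cite{Orl}, $\Ku(Z)$ is the graded singularity category of the cubic. We thus obtain an autoequivalence $\tau$ of $D^b(X)$ with $\tau^3\cong[2]$. It has order $3$ on $K$ and is trivial on $K^\perp$ \cite[Proposition 3.12]{Huy2}. By \cite[Theorem 1.3]{BB}, $\tau$ preserves $\Stab^\dagger(X)$, and the $\bC$-orbits of stability conditions over $\mcQ$ form the universal cover of the complement of the mirrors in $\bD$. This cover is a disk, on which $\tau$ acts holomorphically with order $3$. So $\tau$ has a fixed point, which lies over our Gepner point. There $\tau$ raises phases by $2/3$. By Proposition \ref{prop:weights}, $\tau$ is the monodromy of weight $1/3$.

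Now apply Lemma \ref{lem:hyper}. Take $j_*$ for a smooth hyperplane section of $Z$, and $j^*$ for a smooth cubic fivefold with hyperplane section $Z$. The sources are Kuznetsov components by \cite{Orl}, so they are smooth and proper, and both functors are minimal. Their Serre functors are
\[
\tau^{-2}[3]\cong\tau[1]\quad\text{and}\quad\tau^{-4}[5]\cong\tau^{-1}[3],
\]
which agree with $F[3]$. Their groups $\Kn$ have dimensions $4-2=2$ and $6-4=2$. Since $1-\tau$ has rank $2$ on $N$, both functors are injective on $\Kn$.
\end{proof}

\section{Construction of perverse schobers}\label{sec:construct}

\begin{proof}[Proof of Theorem \ref{thm:A}]
First let $d\geq5$. Choose weight $0$ at the cusps and the conifold points. At each Gepner point choose weight $1/p_b$ or $1/p_b-1$. Extend these choices to a framing away from $q$.

At a conifold point, use Example \ref{ex:basic} (1). At a cusp, the surface $Y$ has Picard rank one, so $|L|$ contains a smooth connected curve \cite{SD}; use Example \ref{ex:basic} (2). At the Gepner points, use Corollary \ref{cor:two} and Proposition \ref{prop:three}. By Proposition \ref{prop:weights}, these functors present the local monodromies. They define a minimal $2$-Calabi--Yau K\"ahler schober, and its decategorification is $\IC(\bL)$ by Lemma \ref{lem:IC}. By \eqref{eq:degree}, its degree is
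\begin{equation}\label{eq:realized}
m(d)+\#\{\text{Gepner points of weight }1/p_b\}.
\end{equation}

Now let $d\leq4$. Here the construction is that of \cite{KO}, with the section ring in place of a hypersurface. The Fricke group is the triangle group generated by $z\mapsto z+1$ and $z\mapsto-1/dz$, and $M^\circ$ is a sphere with three punctures. Two of them are the images of $i\infty$ and $i/\sqrt d$. The segment of the imaginary axis between these points lies in the region (B2). By the proofs of Propositions \ref{prop:mirror} and \ref{prop:cusp}, there is a framing on all of $M^\circ$ whose monodromies around them are $\otimes\mcO_X(H)$ and $\ST_{\mcO_X}$. We use Example \ref{ex:basic} at these two points. The third monodromy is conjugate to the inverse of
\[
\Phi:=\ST_{\mcO_X}\circ(\otimes\mcO_X(H)).
\]

Let $R:=\bigoplus_{n\geq0}H^0(X,nH)$, and let $x\in R_1$ define a smooth curve $C$. Then $R/x$ is the canonical ring of $C$. By \cite{Orl}, we have $\Dsg(R)\simeq D^b(X)$, and $\Dsg(R/x)$ is a smooth and proper category glued from $D^b(C)$ and $D^b(\pt)$. Under the first equivalence, $\tau$ is conjugate to $\Phi$ \cite{KMV}.

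We use $j_*$ from Lemma \ref{lem:hyper}, with the sign $-1$. It is minimal. The Serre functor of its source is $\tau[1]=F[3]$. Finally, $\Kn$ of the source has dimension $3$, and a direct computation gives $\det(1-\Phi|_N)=2d\neq0$. So $j_*$ is injective on $\Kn$. The resulting schober is untwisted.
\end{proof}

\section{Rigidity of minimal schobers}\label{sec:rigid}

\subsection{An obstruction to minimality}

\begin{lem}\label{lem:key}
Let $S\colon\mcA\to D^b(X)$ be a minimal spherical functor with twist $T$, and put $\Theta:=T^{-1}[2]$. Then no non-zero object $J\in\Dqc(X)$ satisfies all of the following:
\begin{enumerate}
\item the map $s_J\colon T^{-1}J\to J$ from \eqref{eq:s} is zero;
\item $\Hom(\Theta^kJ,J[2])=0$ for all $k\geq2$;
\item $\Hom(J,\Theta^kJ[-1])=0$ for all $k\geq1$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $J$ is such an object. We first construct $I\in D(\mcA)$ with $SI\cong J$. For any object $A$, the triangle \eqref{eq:s} gives a triangle
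\[
A\to SS^LA\to\Theta A[-1].
\]
Put $J_k:=\Theta^kJ[-1]$ and $I_1:=S^LJ$. By (1), we have $SI_1\cong J\oplus J_1$.

Suppose that $I_k$ is given with $SI_k\cong J\oplus J_k$. The inclusion of $J_k$ is adjoint to a map $S^LJ_k\to I_k$. Let $I_{k+1}$ be its cone. The octahedral axiom for $J_k\to SS^LJ_k\to SI_k$ gives a triangle
\[
\Theta^{k+1}J[-2]\to J\to SI_{k+1},
\]
whose first map vanishes by (2). So $SI_{k+1}\cong J\oplus J_{k+1}$, and the map $SI_k\to SI_{k+1}$ is the identity on $J$ and zero on $J_k$. The homotopy colimit $I$ of the $I_k$ satisfies $SI\cong J$.

Next, precomposing $F\to\id$ with $F^{-k}$ gives maps
\[
u_k\colon F^{1-k}\to F^{-k}
\]
with cones $S^RSF^{-k}$. Since $S\to SS^RS$ is a split monomorphism, $Su_k=0$. As $S$ is conservative on $D(\mcA)$, the homotopy colimit of the bimodules $F^{-k}$ vanishes. The diagonal bimodule is compact because $\mcA$ is smooth. Hence $u_k\cdots u_1=0$ for large $k$.

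Let $k\geq1$ be minimal such that the composite $I\to F^{-k}I$ is zero. Then the non-zero map $I\to F^{1-k}I$ factors through $S^RSF^{-k}I[-1]$. But $SF^{-1}\cong\Theta S$, so
\[
\Hom(I,S^RSF^{-k}I[-1])\cong\Hom(J,\Theta^kJ[-1])=0
\]
by (3). This is a contradiction.
\end{proof}

\begin{cor}\label{cor:shift}
Let $S$ be minimal with twist $T$. Suppose that $0\neq J\in\Dqc(X)$ satisfies $TJ\cong J[2j]$ and $\Ext^i(J,J)=0$ for $i\neq0$. Then $j=0$ and $s\neq0$.
\end{cor}
\begin{proof}
We have $\Theta^kJ\cong J[2k(1-j)]$. Condition (2) of Lemma \ref{lem:key} holds because $k(1-j)\neq1$ for $k\geq2$. Condition (3) holds by parity. So $s_J\in\Ext^{2j}(J,J)$ is non-zero.
\end{proof}

\begin{lem}\label{lem:monad}
Let $S$ and $S'$ be minimal functors to $D^b(X)$, and put $U:=SS^L$. Assume that:
\begin{enumerate}
\item there is an isomorphism $U\cong S'S'^L$ compatible with the units;
\item $\Ext^{<0}(U^n,U)=0$ for all $n\geq0$;
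\item the unit induces an injection $\Hom(U^2,U)\to\Hom(U,U)$.
\end{enumerate}
Then $S$ and $S'$ are identified by an equivalence of their sources.
\end{lem}
\begin{proof}
By (2), the spaces of maps $U^n\to U$ are discrete. So a monad structure on $U$ is determined by the homotopy classes of its unit and multiplication. By (3), the multiplication is determined by the unit. Hence the two monads are equivalent. Both functors are conservative and preserve colimits on the unbounded derived categories, so they are monadic \cite[\S4.7.3]{Lur}. Passing to compact objects gives the claim.
\end{proof}

\subsection{The local classification}

\begin{prop}\label{prop:rigidcusp}
Let $L$ be a line bundle on a twisted Fourier--Mukai partner $(Y,\alpha)$ of $X$. Let $S$ be minimal with twist $\otimes L[2j]$. Then $j=0$, and $S$ is the push-forward from a smooth divisor $C\in|L|$. In particular, if $L$ is trivial, the source of $S$ is zero.
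\end{prop}
\begin{proof}
Let $J$ be the push-forward to $Y$ of the generic stalk of a twisted vector bundle. Its self-extensions are computed over a central simple algebra, so Corollary \ref{cor:shift} applies. Thus $j=0$, and $s$ is a non-zero section of $L$. Let $C$ be its zero scheme.

The kernel of $U=SS^L$ is the sheaf $\mcO_C$ on the diagonal. For $n\geq1$, the kernel of $U^n$ lies in degrees $\leq0$ and has the same zeroth cohomology. So conditions (2) and (3) of Lemma \ref{lem:monad} hold. Its proof identifies $S$ with the push-forward from the category of twisted perfect complexes on $C$. This category is smooth, so $C$ is smooth.
\end{proof}

\begin{prop}\label{prop:rigidcon}
Let $\rho=1$, and let $E$ be a spherical bundle. Let $S$ be minimal with twist $\ST_E^{\epsilon}[2j]$, where $\epsilon=\pm1$. Then $\epsilon=1$, $j=0$, and $S\simeq S_E$.
\end{prop}
\begin{proof}
We first find a simple sheaf $A$ with $\RHom(E,A)=0$. The bundle $E$ is slope stable \cite[\S2]{BB}. Its restriction to a general curve $i\colon C\hookrightarrow X$ of high degree is therefore semistable \cite{MR}. By \cite{Fal}, there is a bundle $V\neq0$ on $C$ with $H^*(C,E^\vee\otimes V)=0$. Let $V'\subset V$ be a stable subbundle of maximal slope. Then $H^0(C,E^\vee\otimes V')=0$ and $\chi(E^\vee\otimes V')\geq0$, so all cohomology vanishes. We put $A:=i_*V'$.

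Let $\Lambda:=\RHom(A,A)$. Its cohomology is a Poincar\'e duality algebra in degrees $0,1,2$, with $H^0=\bC$ and $\dim H^1=v(A)^2+2\geq2$. Such an algebra is Koszul. A minimal model of $\Lambda$ is augmented for degree reasons, so $\bC$ is a $\Lambda$-module. Filter the bar complex by length. By Koszulity, the resulting spectral sequence is concentrated in total degree zero. Hence $\Ext^i_\Lambda(\bC,\bC)=0$ for $i\neq0$.

Let $J$ be the image of $\bC$ under the fully faithful functor $\otimes^{\mathbf L}_\Lambda A\colon D(\Lambda)\to\Dqc(X)$. Since $E$ is compact, $\RHom(E,J)=0$, and so $\ST_EJ\cong J$. Corollary \ref{cor:shift} gives $j=0$ and $s\neq0$.

Put $U:=S_ES_E^L$, which has kernel $E^\vee\boxtimes E[2]$. Then
\[
\Ext^*(\id,U)\cong\Ext^*(E,E),\qquad\Ext^*(U,\id)\cong\Ext^{*-2}(E,E).
\]
The triangle $\ST_E^{-1}\to\id\to U$ now gives
\[
\Hom(\ST_E,\id)\cong\Hom(\id,\ST_E^{-1})=0,\qquad\Hom(\ST_E^{-1},\id)=\bC.
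\]
As $s\neq0$, we conclude that $\epsilon=1$, and that $SS^L\cong U$ compatibly with the units. Finally, $U^2\cong U\oplus U[2]$ and $\Ext^*(U,U)\cong\Ext^*(E,E)^{\otimes2}$. So Lemma \ref{lem:monad} applies.
\end{proof}

\begin{prop}\label{prop:rigidgep}
Let $S$ be minimal with twist $T$. Suppose that $T\mcP(\phi)=\mcP(\phi+2r)$ for the slicing $\mcP$ of a stability condition. Then $|r|\leq1$.
\end{prop}
\begin{proof}
Let $J\neq0$ be semistable. The phase of $\Theta^kJ$ exceeds that of $J$ by $\phi_k:=2k(1-r)$. By Serre duality, a non-zero map between semistable objects raises the phase by a number in $[0,2]$. So $\Hom(\Theta^kJ,J[2])\neq0$ requires $0\leq\phi_k\leq2$, and $\Hom(J,\Theta^kJ[-1])\neq0$ requires $1\leq\phi_k\leq3$.

If $|r|>1$, then for every $k\geq1$ we have $\phi_k<0$ or $\phi_k>4$. Both groups then vanish, and the first one for $k=1$ contains $s_J$. This contradicts Lemma \ref{lem:key}.
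\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider a minimal K\"ahler schober. The monodromy around a point of $M^\circ$ is an even shift. By Proposition \ref{prop:rigidcusp}, at a point of $B\cap M^\circ$ the monodromy is trivial and the source category is zero.

By Propositions \ref{prop:weights}, \ref{prop:rigidcusp} and \ref{prop:rigidcon}, at each cusp and each conifold point the weight is $0$, the sign is $+1$, and the functor is as claimed. This proves (1).

By Proposition \ref{prop:rigidgep}, the weight at a Gepner point is $1/p_b$ or $1/p_b-1$. So \eqref{eq:degree} gives $m(d)\leq k\leq m(d)+e$. All these values occur by \eqref{eq:realized}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For $d\leq4$, the schober in Section \ref{sec:construct} is untwisted. For $d\geq5$ we have $c_0\geq2$, so $m(d)\geq0$. By Theorem \ref{thm:B}, degree zero occurs exactly when $g_0=0$ and $c_0=2$. The condition $c_0=2$ means that $d$ is prime. The primes $d\geq5$ for which $X_0(d)$ has genus zero are $5$, $7$ and $13$. In these cases \eqref{eq:realized} provides a schober with the stated properties.
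\end{proof}

\section{Higher Picard rank}\label{sec:higher}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The curve $\Sigma$ is smooth. It meets $\overline M\setminus M^\circ$ transversally in a finite set $B$ of general points of divisorial components. By the Lefschetz theorem \cite{GM}, the map $\pi_1(\Sigma\setminus B)\to\pi_1(M^\circ)$ is surjective. We list the possible points $b\in B$.

Suppose first that $b\in M$. Then $b$ is a general point of a divisor fixed by some $h\in\Gamma\setminus\{\pm1\}$ of finite order. This divisor lies in the projectivization of an eigenspace of $h$. If the eigenspace is a hyperplane, then $h=\pm s_v$ with $v^2<0$. Otherwise it is isotropic of dimension $\rho$, which forces $\rho=2$. By Lemma \ref{lem:disc}, a reflection in $\Gamma$ is the reflection in a root. So there are three cases:
\begin{enumerate}
\item[(a)] $b$ lies on a mirror;
\item[(b)] $h=-s_v$, and $b$ lies on no mirror;
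\item[(c)] $\rho=2$, $h$ has no real eigenvalue on $N$, and $b$ lies on no mirror.
\end{enumerate}
The boundary of $\overline M$ has dimension at most one. So there is one further case:
\begin{enumerate}
\item[(d)] $\rho=2$, and $b$ lies on the boundary curve of an isotropic plane $P\subset N$. The local monodromy $h\in\Gamma$ acts on $P$ by $\pm1$.
\end{enumerate}

In case (d), let $h_0$ be the positive generator of the subgroup of $\Gamma$ acting trivially on $P$. Apply Proposition \ref{prop:cusp} to $h_0$ and a primitive $v\in P$, with $\Omega$ close to $b$. Then $L$ is primitive and isotropic. Approaching $b$ means that $\omega$ tends to infinity in the direction of $L$, so $L$ is nef. Hence $|L|$ contains a smooth elliptic curve, and Example \ref{ex:basic} (2) presents $\otimes L$.

(1) The hypotheses give $-1\notin\Gamma$. Case (c), and case (d) with $h|_P=-1$, would give $|\disc N|\leq16$ by Lemma \ref{lem:disc}. So they do not occur. In case (d) we have $h=h_0$, and we use the elliptic curve above. In case (a) we use Proposition \ref{prop:mirror} and Example \ref{ex:basic} (1).

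In case (b), $h$ acts by $-1$ on the central charge. As in Proposition \ref{prop:weights} and Corollary \ref{cor:two}, a framing of weight $1/2$ has monodromy $\iota[1]$, where $\iota^2\cong\id$ and $\tH^\iota=v^\perp\cap N$. The trace of $\iota$ is $2(\rho+1)-24\neq0$. So Lemma \ref{lem:action} and Proposition \ref{prop:inv} apply. Extending these local framings away from a point $q$ gives the required schober.

(2) In case (a), choose the framing of Proposition \ref{prop:mirror}. In case (d), if $-1\in\Gamma$, choose it so that $h=h_0$. Choose the other local framings arbitrarily, and extend away from $q$. We attach an integer $n_b$ to each $b\in B\cup\{q\}$.
\begin{itemize}
\item In case (a), put $n_b=1$.
\item In case (d), let $n_b\in\{1,2\}$ satisfy $h^{n_b}=h_0$.
\item Otherwise, choose $n_b$ so that the $n_b$-fold loop lifts to a closed loop in $\mcQ$. As $b$ lies on no mirror, this loop is homotopic into a fiber of $\mcQ\to\bD$ within the complement of the mirrors. Its monodromy is therefore an even shift.
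\end{itemize}

By the Riemann existence theorem, there is a connected cover $\Sigma'\to\Sigma$ with ramification index $n_b$ at every point over $b$, if we allow further branch points. We may require it to be totally ramified over one further point. Then it does not factor through a non-trivial unramified cover of $\Sigma\setminus B$, which gives the surjectivity on fundamental groups.

Pull back the framing, and multiply it by a $\bC^*$-valued function which moves all the even shifts to a single point. Every other local monodromy is now trivial or is the twist of a functor from Example \ref{ex:basic}. Lemma \ref{lem:IC} completes the proof.
\end{proof}

\end{document}
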